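# On definite determinantal quartics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all possible arrangements of the essential nodes of a quartic surface in $\mathbb P^3$ with a definite Hermitian determinantal representation, proving a conjecture of Helsø. In the case of ten nodes, we show that the arrangement determines the surface up to deformation.

## 1. Introduction

### 1.1. Motivation

A linear matrix inequality in three variables defines a convex body whose boundary lies on a determinantal surface. If the matrices are real symmetric, this surface is always singular, and one can ask how its nodes are placed with respect to the body. For quartics, the answer was found by Degtyarev and Itenberg [DI]; an elementary proof and explicit examples were given by Ottem, Ranestad, Sturmfels and Vinzant [ORSV]. Quintics were treated by Brysiewicz, Kozhasov and Kummer [BKK].

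If the matrices are Hermitian, the number of nodes is no longer fixed. Helsø [He] bounded this number for quartics and conjectured a complete list of the arrangements. Besides the twenty symmetric cases, his list has 95 entries. He found examples for 31 of them and left the other 64 open.

Here we prove the conjecture. The examples come from a perturbation theorem valid in any degree. We also show that the twenty symmetric cases, which were known as numerical types, are in fact deformation classes.

### 1.2. Principal results

Let $M(x)=\sum_{i=0}^3x_iM_i$ be a $(d\times d)$-matrix of linear forms, and let $X_M\subset\mathbb P^3$ be the surface $\det M=0$. A singular point of $X_M$ is *essential* if $M$ has corank at least $2$ there. We call $M$ *definite* if all $M_i$ are Hermitian and $M(e)$ is positive definite for some $e\in\mathbb R^4$. The real points at which $M$ is semidefinite form its *spectrahedron*.

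Assume that $M$ is definite and that all singular points of $X_M$ are essential nodes. The *type* of $X_M$ is the triple $(\eta,\rho,\sigma)$, where $\eta$ counts all nodes, $\rho$ the real ones, and $\sigma$ those lying on the spectrahedron. The following statement is Helsø's conjecture [He, §1].

**Theorem 1.1.** *A quartic of type $(\eta,\rho,\sigma)$ exists if and only if $0\le\sigma\le\rho\le\eta$, $\rho\equiv\eta\bmod2$, and either*

1. *$\eta\le8$, or*
2. *$\eta=10$, $\rho\ge2$, and $\sigma$ is even.*

The proof is given in Subsection 3.4.

A symmetric matrix $S$ of size $d\ge3$ is *transversal* if the singular locus of $X_S$ consists of $\binom{d+1}3$ essential nodes. We call it *general* if, moreover, no nonzero form of degree $d-4$ vanishes at $\binom{d-1}3$ of the nodes. For $d\le4$, every transversal matrix is general.

**Theorem 1.2.** *Let $S$ be a general real symmetric matrix of size $d\ge3$.*

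1. *Let $Z'$ be a conjugation invariant set of at most $d(d-2)$ nodes of $X_S$. There are Hermitian matrices $M$, arbitrarily close to $S$, such that $X_M$ has one essential node near each point of $Z'$ and no other singular points.*
2. *If a small perturbation of $S$ keeps more than $d(d-2)$ essential nodes, it keeps all of them.*

This analogue of Brusotti's theorem on nodal plane curves is proved in Subsection 3.2. The idea of looking for Hermitian examples by deforming symmetric ones is due to Helsø.

**Theorem 1.3.** *For each pair $(\rho,\sigma)$ as in Theorem 1.1(2), the quartics of type $(10,\rho,\sigma)$ form a connected subset of the space of real quartics. Thus, transversal quartic spectrahedra form exactly twenty deformation classes, and each of these spectrahedra can be deformed to its mirror image.*

The proof is completed in Subsection 5.3.

### 1.3. Contents of the paper

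In Section 2 we find all linear relations between the conditions that the nodes of a symmetric matrix impose on its skew-symmetric perturbations. Theorems 1.2 and 1.1 are deduced in Section 3. The remaining two sections deal with ten-nodal quartics. In Section 4 we classify their homological types, using a fundamental polyhedron described in [Mo], [DI]. In Section 5 we pass from homological types to deformations by means of the period map of $K3$-surfaces.

## 2. Symmetric determinantal surfaces

The purpose of this section is Corollary 2.3 on the independence of nodes.

### 2.1. The ideal of the nodes

Fix a transversal symmetric matrix $S$ of size $d\ge3$, and let $Z$ be the set of nodes of $X_S$. Let $R=\mathbb C[x_0,\dots,x_3]$, and let $\mathcal I\subset R$ be generated by the minors of $S$ of size $d-1$.

Near a node, $S$ is congruent to the sum of an invertible matrix and a symmetric $(2\times2)$-matrix vanishing at the node. The three entries of the latter are local coordinates, as its determinant has a nondegenerate quadratic part. Hence $\mathcal I$ defines the reduced scheme $Z$.

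Since $\mathcal I$ has codimension $3$, a theorem of Józefiak [Jo] gives a free resolution

$$
0\to\Lambda\otimes R(-d-1)\to\mathfrak{sl}_d\otimes R(-d)\to\operatorname{Sym}\otimes R(-d+1)\to R\to R/\mathcal I\to0. \tag{2.1}
$$

Here $\Lambda$ and $\operatorname{Sym}$ are the spaces of skew-symmetric and symmetric matrices, and the maps are $C\mapsto CS$, $A\mapsto SA+A^TS$, and $B\mapsto\operatorname{tr}(B\operatorname{adj}S)$. In particular, $R/\mathcal I$ is Cohen–Macaulay, and $\mathcal I$ is the full ideal of $Z$.

**Lemma 2.1.** *General matrices form a nonempty Zariski open subset of the space of symmetric matrices of linear forms. They are dense among the real ones.*

*Proof.* The conditions are open. For a generic $S$, the set $Z$ is a generic linear section of the irreducible variety of symmetric matrices of corank at least $2$. This variety has codimension $3$ and degree $\binom{d+1}3$, see [HT]. By the uniform position theorem [ACGH, Chapter III, §1], subsets of $Z$ of the same cardinality impose the same number of conditions on forms of a given degree. Since $\mathcal I_{d-4}=0$, some subset of cardinality $\dim R_{d-4}=\binom{d-1}3$ imposes independent conditions. Hence all such subsets do. ∎

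### 2.2. Relations between the nodes

For each $p\in Z$, choose a vector representing $p$ and a basis $k_p,k'_p$ of $\ker S(p)$. Given a skew-symmetric matrix $J$ of linear forms, let

$$\lambda_p(J)=k_p^TJ(p)k'_p .$$

**Proposition 2.2.** *There are nonzero constants $c_p$ such that the linear relations between the functionals $\lambda_p$ are precisely*

$$\sum_{p\in Z}c_p\,g(p)\,\lambda_p=0,\qquad g\in R_{d-4}.$$

*The common kernel of all $\lambda_p$ consists of the matrices $SA-A^TS$ with $A$ constant.*

*Proof.* Consider the canonical module $\omega=\operatorname{Ext}^3_R(R/\mathcal I,R(-4))$. Dualizing (2.1), we identify $\omega_j$ with the space of skew-symmetric matrices with entries of degree $j+d-3$, modulo those of the form $SA-A^TS$.

On the other hand, we have the exact sequence

$$0\to R/\mathcal I\to\bigoplus_jH^0(\mathcal O_Z(j))\to H^1_{\mathfrak m}(R/\mathcal I)\to0 .$$

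By graded local duality, $\omega_j$ is the annihilator of $(R/\mathcal I)_{-j}$ in $H^0(\mathcal O_Z(-j))^*=\mathbb C^Z$. This identification is compatible with multiplication by forms, a form $g$ acting on the coordinate at $p$ as $g(p)$.

It follows that the coordinate at $p$ is given by $J\mapsto\mu_p(J(p))$, where $\mu_p$ is a linear functional on $\Lambda$. It is nonzero, because $\omega_j=\mathbb C^Z$ for $j>0$. It vanishes on all matrices $S(p)A-A^TS(p)$, and these form the hyperplane of skew-symmetric forms that restrict to zero on $\ker S(p)$. Hence, on matrices of linear forms, the coordinate at $p$ equals $c_p\lambda_p$ with $c_p\ne0$. Both statements now follow by taking $j=4-d$. ∎

A relation involving only the nodes of a subset $Z'\subset Z$ corresponds to a form $g$ vanishing on $Z\smallsetminus Z'$. Since $\binom{d+1}3-\binom{d-1}3=(d-1)^2$, we obtain the following.

**Corollary 2.3.** *If $S$ is general, any $(d-1)^2$ of the functionals $\lambda_p$ form a basis of the span of all of them.* ∎

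## 3. Hermitian determinantal surfaces

In this section we prove Theorems 1.2 and 1.1.

### 3.1. Perturbations of a node

Let $\mathcal M$ be the space of all complex $(d\times d)$-matrices of linear forms.

**Lemma 3.1.** *Let $S$ be transversal and $p\in Z$. There is a holomorphic function $\varepsilon_p$ on a neighborhood of $S$ in $\mathcal M$ with the following properties.*

1. *If $\varepsilon_p(M)=0$, then $X_M$ has exactly one singular point near $p$, and it is an essential node. Otherwise $X_M$ is nonsingular near $p$.*
2. *The differential of $\varepsilon_p$ at $S$ is $\dot M\mapsto\frac12\lambda_p(\dot M-\dot M^T)$.*

*Proof.* Use a basis of $\mathbb C^d$ starting with $k_p,k'_p$, so that $S(p)=0\oplus D$ with $D$ invertible. For $(x,M)$ close to $(p,S)$, write the Schur complement of the second block of $M(x)$ as

$$\begin{pmatrix}y_1&y_2+\theta\\ y_2-\theta&y_3\end{pmatrix}.$$

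For each $M$, the functions $y=(y_1,y_2,y_3)$ are local coordinates. Thus $\theta=\theta(y,M)$, and $\theta(y,S)\equiv0$. Let $\varepsilon_p(M)=\theta(0,M)$. The variation of the Schur complement at $(p,S)$ is the first block of $\dot M(p)$, which gives (2).

The local equation of $X_M$ is $q(y)+\theta^2=0$, where $q=y_1y_3-y_2^2$. At a singular point one has $\nabla q=-2\theta\nabla\theta$, and therefore

$$|\theta|^2=|q(y)|\le\mathrm{const}\cdot|\theta|^2\,|\nabla\theta|^2 .$$

Since $\nabla\theta$ is small, this forces $\theta=0$ and $y=0$. Conversely, if $\varepsilon_p(M)=0$, the point $y=0$ has corank $2$. It is a node, as the quadratic part of the equation is close to $q$. ∎

### 3.2. Proof of Theorem 1.2

For $Z'\subset Z$, let $Y(Z')$ be the germ at $S$ of the set $\{\varepsilon_p=0,\ p\in Z'\}$. By Corollary 2.3 and Lemma 3.1, this germ is smooth whenever $\#Z'\le(d-1)^2$.

Assume that $\#Z'\le d(d-2)=(d-1)^2-1$. Then, for each $q\notin Z'$, the function $\varepsilon_q$ has nonzero differential on $Y(Z')$. Hence the product $E=\prod_{q\notin Z'}\varepsilon_q$ does not vanish identically on $Y(Z')$.

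Consider the antiholomorphic involution $M\mapsto M^*=\sum x_i\bar M_i^T$. It fixes $S$, and $M^*$ has corank $2$ at $\bar x$ if and only if $M$ has corank $2$ at $x$. If $Z'$ is conjugation invariant, the involution therefore preserves $Y(Z')$. Its fixed points form a totally real submanifold of full dimension, so $E$ does not vanish identically on them. A fixed point with $E\ne0$ is a Hermitian matrix as required in (1).

Now let $\#Z'=(d-1)^2$. Consider the map $(S',P)\mapsto S'P$, where $S'$ is symmetric and close to $S$, and $P$ is constant and close to the identity. All functions $\varepsilon_p$ vanish on its image. By Proposition 2.2 and Corollary 2.3, the image of its differential is the whole tangent space of $Y(Z')$. Hence the map is onto $Y(Z')$, and $Y(Z')=Y(Z)$. This proves (2). ∎

### 3.3. Restrictions for quartics

The bound in the next statement is due to Helsø [He]. We include a proof, because we also need the real structure in the case $\eta=10$.

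**Proposition 3.2.** *Let $X=X_M$ be a quartic of type $(\eta,\rho,\sigma)$. Then either $\eta\le8$, or $\eta=10$ and $M$ is congruent to a transversal real symmetric matrix.*

*Proof.* Let $\pi\colon\tilde X\to X$ be the minimal resolution, which is a $K3$-surface. Let $h$ be the class of a plane section and $a_1,\dots,a_\eta$ the classes of the exceptional conics.

At a node, the linear part of the Schur complement identifies the exceptional conic with a smooth plane section of the quadric $\mathbb P^1\times\mathbb P^1$ of $(2\times2)$-matrices of rank one. Hence the kernels of $M$ and $M^T$ extend to line subbundles $\mathcal O(-A)$ and $\mathcal O(-B)$ of $\mathcal O_{\tilde X}^4$, and $A\cdot a_i=B\cdot a_i=1$. The matrix $\operatorname{adj}M$ vanishes on $\tilde X$ only along the exceptional conics, and to the first order. Thus

$$A+B=3h-a_1-\dots-a_\eta .$$

The cokernel $F$ of $M\colon\mathcal O_{\mathbb P^3}(-1)^4\to\mathcal O_{\mathbb P^3}^4$ is a reflexive sheaf on $X$, so $F=\pi_*\mathcal O(B)$. Since $\mathcal O(B)$ is globally generated and nodes are rational singularities, $R^1\pi_*\mathcal O(B)=0$. Hence $\chi(\mathcal O(B))=4$, that is, $B^2=4$. Similarly, $A^2=4$.

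Complex conjugation interchanges the two bundles, so $A\cdot h=B\cdot h$. The class $\delta=A-B$ is therefore orthogonal to $h$ and to all $a_i$, and

$$\delta^2=16-(A+B)^2=2\eta-20 .$$

By the Hodge index theorem, $\eta\le10$. If $\eta=9$, one of the classes $\pm\delta$ is effective. Having degree $0$, it is a combination of the $a_i$, which is impossible as it is orthogonal to them.

If $\eta=10$, then $\delta=0$. Hence $M$ and $M^T=\bar M$ have isomorphic cokernels, and $\bar M=PMQ$ for some constant invertible $P,Q$. After a congruence we may assume that $M(e)=1$, so that $Q=P^{-1}$. The antilinear map $\Theta v=P^{-1}\bar v$ then commutes with all $M_i$.

Since $X$ is irreducible, the $M_i$ have no proper common invariant subspace. By Schur's lemma, $\Theta$ can be rescaled to be antiunitary, with $\Theta^2=\pm1$. If $\Theta^2=-1$, the corank of $M$ is even at every real point, whereas $X$ has nonsingular real points. Hence $\Theta^2=1$, and $M$ is real in an orthonormal basis fixed by $\Theta$. ∎

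### 3.4. Proof of Theorem 1.1

We use the following theorem of Degtyarev and Itenberg [DI, Theorem 1.1]; see also [ORSV, Theorem 1.1].

**Theorem 3.3.** *A definite transversal real symmetric matrix of size $4$ and type $(10,\rho,\sigma)$ exists if and only if $\rho$ and $\sigma$ are even, $0\le\sigma\le\rho$, and $2\le\rho\le10$.*

Together with Proposition 3.2, this gives the necessity of the conditions and settles the case $\eta=10$.

Let $0\le\sigma\le\rho\le\eta\le8$ and $\rho\equiv\eta\bmod2$. Put $\rho'=10-(\eta-\rho)$, and let $\sigma'$ be the even one of the numbers $\sigma$, $\sigma+1$. Then $\rho'\ge\rho+2$, so Theorem 3.3 provides a matrix $S$ of type $(10,\rho',\sigma')$. Let $Z'$ consist of

- all $\eta-\rho$ non-real nodes of $X_S$;
- $\sigma$ of the $\sigma'$ nodes on the spectrahedron;
- $\rho-\sigma$ of the $\rho'-\sigma'$ remaining real nodes.

Apply Theorem 1.2(1) to $Z'$. A sufficiently small perturbation is definite. It keeps the real nodes of $Z'$ real and the non-real ones non-real, and it preserves the signs of the two nonzero eigenvalues at each real node. The resulting quartic has type $(\eta,\rho,\sigma)$. ∎

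**Remark 3.4.** By [BKK], definite transversal real symmetric matrices of size $5$ realize all types $(20,\rho,\sigma)$ with $\rho,\sigma$ even, $0\le\sigma\le\rho$, and $2\le\rho\le20$. In view of Lemma 2.1, the same argument gives Hermitian quintics of all types with $0\le\sigma\le\rho\le\eta\le15$ and $\rho\equiv\eta\bmod2$. We make no claim about $16\le\eta\le19$.

## 4. Real homological types

From now on, a *spectrahedral quartic* is a quartic of type $(10,\rho,\sigma)$. By Proposition 3.2, it is given by a definite transversal real symmetric matrix. The main result of this section is Proposition 4.4.

### 4.1. Notation

Root lattices are negative definite, and a *root* is a vector of square $-2$. We denote by $\mathbf U$ the hyperbolic plane, by $[n]$ the lattice generated by a vector of square $n$, and by $N(2)$ the lattice $N$ with the form doubled. The reflection defined by a vector $v$ is $r_v$.

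Let $X$ be a spectrahedral quartic and $L=H_2(\tilde X)$. Let $h$ and $a_1,\dots,a_{10}$ be as in Subsection 3.3, and let $\tilde c$ be the involution of $L$ induced by complex conjugation. The *homological type* of $X$ is the collection $(L,h,\{a_i\},\tilde c)$, the set $\{a_i\}$ being unordered. By [DI, §4.3],

$$
\text{the primitive hull of }\ \mathbb Zh\oplus\bigoplus\mathbb Za_i\ \text{ in $L$ is obtained by adjoining }\ \tfrac12\Bigl(h+\sum a_i\Bigr). \tag{4.1}
$$

Let $T$ be the orthogonal complement of this sublattice, and let $T_\pm$ be the $(\pm1)$-eigenlattices of $\tilde c$ on $T$. Both are hyperbolic.

Let $a_1,\dots,a_\rho$ correspond to the real nodes, and let $a'_j,a''_j$, $j=1,\dots,k$, correspond to the conjugate pairs. Thus $\rho+2k=10$, and $k\le4$ by Theorem 3.3. Put

$$c=\tilde c\,r_{a_1}\cdots r_{a_\rho},\qquad t_j=a'_j-a''_j,\qquad y_j=a'_j+a''_j .$$

Denote by $L_\pm$ the eigenlattices of $c$. Then $T_+$ is the orthogonal complement in $L_+$ of $a_1,\dots,a_\rho,t_1,\dots,t_k$, and $T_-$ is the orthogonal complement in $L_-$ of $h,y_1,\dots,y_k$.

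Suppose that an isomorphism between two triples $(L,h,c)$ matches the sets $\{\pm a_i\}$. It becomes an isomorphism of homological types after the signs are corrected by means of the maps $r_{a_i}$, $i\le\rho$, and $r_{a'_j}r_{a''_j}$. These maps act trivially on $T$.

### 4.2. The fundamental polyhedron

By [DI, §5.1], $X$ is a degeneration of a nonsingular quartic whose real part is a pair of nested spheres, and the vanishing cycles of the real nodes are invariant under conjugation. Thus $c$ is the involution of this nonsingular quartic. We need the following facts from [DI, §§3.1 and 5.2]; the lattices go back to Nikulin [Ni] and the polyhedron to Moriceau [Mo].

**Theorem 4.1.** *The triple $(L,h,c)$ does not depend on $X$ up to isomorphism, and it has the following properties.*

1. *One has $L_-=I(2)$, where $I=\mathbf E_8\oplus[1]\oplus[1]$, and $h$ is the sum of the generators of the last two summands.*
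2. *Let $\mathcal R$ consist of the roots of $L_+$, the vectors of $L_+$ of square $-4$ congruent to $h$ modulo $2L$, and the differences $a'-a''$ of orthogonal roots $a',a''\in h^\perp$ with $c(a')=-a''$. The reflections of $L_+$ defined by the vectors of $\mathcal R$ extend to automorphisms of $(L,h,c)$.*
3. *The group generated by these reflections has a fundamental polyhedron with the following Coxeter scheme.*

```
                b
                |
 w1 - w2 - w3 - w4 - w5 - w6 - w7 - w8 - w9
 ‖                                       ‖
 β =========== κ =========== s --------- α
```

*The vectors $\alpha,\beta,s$ have square $-2$, and $\alpha\cdot s=1$. The others, called long, have square $-4$. The long vectors and $\beta$ have even products with all of $L_+$. One has $\kappa\equiv h\bmod 2L$. Modulo $2L_+$, the vectors $\kappa,b,w_2,\dots,w_8$ are independent, and*

$$w_1\equiv\kappa+w_3+b,\qquad w_9\equiv b+w_5+w_7. \tag{4.2}$$

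In the notation of [DI, §5.2], one has $(\alpha,\beta,s,\kappa,b)=(e_0,e_{10},e_{11},e_9,e_4)$ and $(w_1,\dots,w_9)=(e_{13},e_1,e_2,e_3,e_5,\dots,e_8,e_{12})$. The congruences are read off from the coordinates given there.

### 4.3. The invariant classes

Systems of vectors of the shape described in the next lemma are used in [DI, §5.3] to construct examples. We show that there are no others.

**Lemma 4.2.** *Let $\Sigma\subset L_+$ be spanned by $a_1,\dots,a_\rho,t_1,\dots,t_k$. There are even numbers $m,n\ge0$ with $m+n=\rho$ such that, up to an automorphism of $(L,h,c)$, the lattice $\Sigma$ is spanned by*

- *the first $m$ vectors of the chain $\alpha,w_9,w_8,\dots,w_1$;*
- *the first $n$ vectors of the chain $\beta,w_1,w_2,\dots,w_9$;*
- *the vectors $w_{n+1},w_{n+3},\dots,w_{9-m}$, which are the $t_j$ up to sign and order.*

*Proof.* By (4.1), $\Sigma$ is primitive and contains no vector of square $-4$ congruent to $h$ modulo $2L$.

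The root system $\mathcal R\cap\Sigma$ consists of all vectors $\pm a_i$, $i\le\rho$, all vectors $\pm t_j$, and some of the vectors $\pm a_i\pm a_{i'}$. Hence each $t_j$ spans a component of its own. Every other component is of type $B_l$, $l\ge1$, and its short roots are, up to sign, $l$ of the $a_i$.

Move a generic positive vector of $T_+\otimes\mathbb R$ into the fundamental polyhedron. The walls through it are the simple roots of $\mathcal R\cap\Sigma$, and they do not include $\kappa$. A component $B_l$ is represented by a chain consisting of one short vertex followed by $l-1$ long ones. Such a chain starts with $\alpha,w_9$, or starts with $\beta,w_1$, or is a single short vertex. Let $m$ and $n$ be the lengths of the chains starting at $\alpha$ and $\beta$, and let them be $0$ if these chains are absent.

By (4.1), the vector $\xi=a_1+\dots+a_\rho+t_1+\dots+t_k$ is congruent to $\kappa$ modulo $2L_+$. In particular, its products with $L_+$ are even. If $s$ were a simple root, then $\alpha$ would not be one, since $\alpha\cdot s\neq0$, and $\xi\cdot\alpha$ would be odd. So $s$ does not occur, and $m+n=\rho$. Next, $\xi\cdot s\equiv m\bmod2$. Hence $m$ is even, and so is $n$.

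For even $l$, the sum of $l$ orthogonal short roots of $B_l$ is congruent modulo $2$ to the sum of the first, third, …, last long vertices of its chain. Thus $\kappa$ is congruent to a sum of

$$\tfrac12m+\tfrac12n+k=5$$

distinct vertices taken from $b,w_1,\dots,w_9$. By (4.2), only two sets of these vertices have sum congruent to $\kappa$, namely $\{w_1,w_3,b\}$ and $\{w_1,w_3,w_5,w_7,w_9\}$. Ours must be the second.

The vertex $b$ could occur in a chain only as its last vertex, and would then belong to this set. So $b$ does not occur at all, and the lemma follows. ∎

### 4.4. The skew-invariant classes

In this subsection, products are taken in the unimodular lattice $I$. Thus $h$ is a characteristic vector of square $2$, and the $y_j$ are roots. They are orthogonal to $h$ and to each other. Since $k\le4$, (4.1) shows that $h,y_1,\dots,y_k$ are independent modulo $2I$. We call any system of $k\le4$ roots with these properties *admissible*. Let

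$$\Gamma=\{g\in O(I)\mid gh=h,\ g\equiv\mathrm{id}\bmod 2I\}.$$

An element of $\Gamma$ acts trivially on the discriminant group of $L_-$. It therefore extends to an automorphism of $(L,h,c)$ that is the identity on $L_+$.

**Lemma 4.3.** *Let $(y_j)$ be an admissible system, and let $N$ be the orthogonal complement of $h,y_1,\dots,y_k$ in $I$.*

1. *Any admissible system $(y'_j)$ with $y'_j\equiv y_j\bmod2I$ is the image of $(y_j)$ under an element of $\Gamma$.*
2. *Some element of $\Gamma$ preserves each $y_j$ up to sign and interchanges the two halves of the positive cone of $N$.*
3. *No root of $N$ is congruent to $h$ modulo $2I$.*

*Proof.* The sublattice $K$ spanned by $h,y_1,\dots,y_k$ is primitive. Hence $N$ is an even hyperbolic lattice of rank $9-k$ with discriminant group $K^\vee/K\cong(\mathbb Z/2)^{k+1}$. If $u+v\in I$ with $u\in K^\vee$ and $v\in N^\vee$, then $v^2\equiv u\cdot h-u^2\bmod2$, because $h$ is characteristic. So the discriminant quadratic form of $N$, transported to $K^\vee/K$, is the same for all admissible systems. It takes non-integral values.

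By [Ni, Theorems 3.6.2 and 3.6.3], an indefinite even $2$-elementary lattice is determined by its signature and discriminant form, and every automorphism of this form lifts to the lattice. Therefore, for $k=0,\dots,4$,

$$N\cong\mathbf U\oplus\mathbf E_7,\quad\mathbf U\oplus\mathbf D_6,\quad\mathbf U\oplus\mathbf D_4\oplus\mathbf A_1,\quad\mathbf U\oplus4\mathbf A_1,\quad[2]\oplus4\mathbf A_1,$$

and there is $g\in O(I)$ with $gh=h$ and $gy_j=y'_j$. To prove (1), we must correct $g$ modulo $2$.

Let $V=I/2I$, with the form $q(x)=x^2\bmod4$. The reduction of $g$ preserves $q$ and fixes $\bar K=K/2K$ pointwise. For $z\in\bar K^\perp=N/2N$ with $q(z)=2$, consider the transvection $\tau_zx=x+(x\cdot z)z$. We first show, by the usual Cartan–Dieudonné argument, that any $\gamma\in O(V,q)$ fixing $\bar K$ pointwise is a product of such transvections.

Suppose that $\gamma$ fixes pointwise a subspace $F$ with $\bar K\subset F\subsetneq h^\perp$. Take $x\in h^\perp\smallsetminus F$ and put $v=x+\gamma x$. Then $v\in F^\perp$ and $q(v)=2(x\cdot v)$.

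- If $q(v)=2$, then $\tau_v\gamma$ fixes $F$ and $x$.
- If $q(v)=0$, choose $z\in F^\perp$ with $z\cdot x=z\cdot\gamma x=1$. This is possible, since neither $x$ nor $\gamma x$ lies in $F$. Replacing $z$ by $z+h$ if necessary, we have $q(z)=2$. Then $q(z+v)=2$, and $\tau_{z+v}\tau_z\gamma$ fixes $F$ and $x$.

By induction, we may assume that $\gamma$ fixes $h^\perp$. Then $\gamma$ is the identity or $\tau_h$.

It remains to lift each $\tau_z$ to an isometry of $I$ fixing $K$. If the class $z$ contains a vector of $N$ of square $\pm2$, the reflection defined by this vector is such a lift.

Let $k\le3$, and represent $z$ by a vector $(i,j)+v\in\mathbf U\oplus N'$, whose square is $2ij+v^2$. If $i$ is odd, take $i=1$ and change $j$ by an even number to make the square equal to $2$. The case of odd $j$ is similar. If both are even, take $i=2$ and a suitable even $j$ to get $\pm2$.

Let $k=4$. The classes with $q=2$ are the sixteen vectors of odd weight in $N/2N=(\mathbb Z/2)^5$. Up to permutations of the last four coordinates, fifteen of them are represented by

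$$(1;0,0,0,0),\quad(0;1,0,0,0),\quad(1;1,1,0,0),\quad(2;1,1,1,0),$$

all of square $\pm2$. The sixteen transvections commute, and their product is $x\mapsto x+\sum_z(x\cdot z)z$. This is the identity, because a polynomial of degree $2$ sums to zero over a four-dimensional affine space over $\mathbb Z/2$. Hence the sixteenth transvection lifts as well. This proves (1).

For (2) with $k\le3$, take $-\mathrm{id}$ on $\mathbf U\subset N$ and the identity on its orthogonal complement in $I$. If $k=4$, then $\bar K=N/2N$, so the class of some $y_j$ is among the fifteen above. Let $z=y_j+2v\in N$ have square $\pm2$. Then $v\cdot y_j=1$, and $v^2\equiv v\cdot h=0\bmod2$. Hence $z^2=2+4v^2\equiv2\bmod8$, so $z^2=2$. The map $r_zr_{y_j}\in\Gamma$ is as required.

For (3), let $z=h+2v\in N$. Then $v\cdot h=-1$, so $v^2$ is odd and $z^2=4v^2-2\equiv2\bmod8$. ∎

**Proposition 4.4.** *Spectrahedral quartics have at most twenty homological types up to isomorphism. Each type has an automorphism that is the identity on $T_+$ and interchanges the halves of the positive cone of $T_-$.*

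*Proof.* There are twenty pairs of even numbers $m,n\ge0$ with $2\le m+n\le10$. Suppose that two quartics give the same pair in Lemma 4.2. We can then identify their triples $(L,h,c)$ so that the sets $\{\pm a_1,\dots,\pm a_\rho\}$ coincide, these being the roots of $\Sigma$. After renumbering the non-real nodes, the vectors $t_j$ coincide too.

Since $y_j\equiv t_j\bmod2L$, the two systems $(y_j)$ are congruent modulo $2I$. By Lemma 4.3(1), they can be matched without moving $L_+$. This matches the remaining classes $\frac12(y_j\pm t_j)$. The last statement follows from Lemma 4.3(2), since $T_-=N(2)$. ∎

## 5. Deformations of spectrahedral quartics

In this section we show that the homological type determines the deformation class. The use of real periods follows Nikulin [Ni, §3.10], and the treatment of the orientation of $\mathbb{RP}^3$ follows Kharlamov [Kh].

### 5.1. Equisingular families

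First note that the spectrahedron depends only on the surface. Indeed, let two representations of $X$ be definite at $e$ and $e'$. After a small shift, these points lie in a plane meeting $X$ in a nonsingular curve. All real lines through $e$ or $e'$ meet this curve at real points only. Hence the curve consists of two nested ovals, and both points lie inside the inner one.

**Lemma 5.1.** *Let $X_t$, $t\in[0,1]$, be a continuous family of real quartics, each with ten nodes and no other singular points. If $X_0$ is spectrahedral, then so are all $X_t$, and they have the same type.*

*Proof.* Let $X_S$ be spectrahedral. Near $\det S$, the ten-nodal quartic forms are cut out by ten critical values, whose differentials are the evaluations at the nodes. By (2.1), $\mathcal I_4$ has dimension $40-15=25$, that is, codimension $10$. So these forms constitute a manifold with tangent space $\mathcal I_4$. The differential of $S\mapsto\det S$ has image $\mathcal I_4$. Hence all nearby real ten-nodal quartics are given by real symmetric matrices close to $S$. They are spectrahedral and of the same type.

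Now let $X_t=\{f_t=0\}$ be spectrahedral for $t<t_0$. An equisingular family is an ambient isotopy, so some point $e\notin X_{t_0}$ lies inside the spectrahedra for all $t<t_0$ close to $t_0$. Normalize the matrices by $S_t(e)=1$. The eigenvalues of $S_t(x)$ are the roots of the polynomial $\lambda\mapsto f_t(\lambda e-x)$, so they are bounded; *cf.* [PV]. A limit point of the $S_t$ is a definite symmetric representation of $X_{t_0}$.

All its points of corank at least $2$ are nodes. As in Subsection 2.1, they are transversal intersections with a variety of degree $10$, so there are ten of them. Hence $X_{t_0}$ is spectrahedral. ∎

### 5.2. Periods

Fix a homological type. A *marking* of a spectrahedral quartic is an isomorphism of its homological type with the fixed one. Let

$$\mathcal P=\{(\omega_+,\omega_-)\mid\omega_\pm\in T_\pm\otimes\mathbb R,\ \omega_\pm^2=1\}.$$

This is a product of two hyperboloids of two sheets.

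Choose an equation $f$ of a marked quartic $X$ that is positive inside the spectrahedron. The residue of

$$f^{-1}\sum(-1)^ix_i\,dx_0\wedge\dots\wedge\widehat{dx_i}\wedge\dots\wedge dx_3$$

is a real holomorphic $2$-form on $\tilde X$. Its class is a positive multiple of $\omega_++i\omega_-$ for a unique point $(\omega_+,\omega_-)\in\mathcal P$, the *period* of $X$. A real projective transformation multiplies the period by the sign of its determinant.

Call a vector $x\in L$ *forbidden* if either

- $x^2=-2$, $x\cdot h=0$, and $x\ne\pm a_i$; or
- $x^2=0$ and $x\cdot h=2$.

Let $\mathcal P^\circ\subset\mathcal P$ consist of the pairs for which no forbidden vector is orthogonal to both $\omega_+$ and $\omega_-$. By [SD] (see also [Ur]), this is the condition for $h$ to embed the surface, with its ten curves $a_i$ contracted, as a quartic with no other singular points. In particular, the period of $X$ lies in $\mathcal P^\circ$.

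**Lemma 5.2.** *Two marked spectrahedral quartics whose periods lie in the same component of $\mathcal P^\circ$ are connected by a path of spectrahedral quartics.*

*Proof.* Join the periods by a path in $\mathcal P^\circ$. By the surjectivity of the period map and the existence of fine period spaces [Be], it gives a family of marked $K3$-surfaces, starting at the first surface, on which $\nu h-\sum a_i$ is ample for $\nu\gg0$.

The isometry $-\tilde c$ fixes this class and takes the period line to its conjugate. By the Torelli theorem [PS], $\tilde c$ is induced by a unique real structure on each member, and these structures vary continuously. All members have real points, so the line bundles of class $h$ are real. Choosing real bases of their sections continuously, we obtain a family of real ten-nodal quartics. They are spectrahedral by Lemma 5.1, and by continuity their periods run along the chosen path.

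The last member has the same period as the second quartic. By the Torelli theorem, they differ by a real projective transformation. Its determinant is positive, since the periods are equal and not opposite. So it can be joined to the identity. ∎

**Lemma 5.3.** *The automorphisms of the homological type act transitively on the components of $\mathcal P^\circ$.*

*Proof.* Write a forbidden vector as

$$x=\tfrac14(x\cdot h)\,h+\tfrac12\sum l_ia_i+\tau,\qquad l_i\in\mathbb Z,\quad\tau\in T\otimes\mathbb Q .$$

By (4.1), $\sum l_i$ is even and $\tau\ne0$. The subsets removed from $\mathcal P$ form a locally finite family. Such a subset has codimension one only if $\tau$ lies in $T_+\otimes\mathbb Q$ or $T_-\otimes\mathbb Q$ and $\tau^2<0$; we then call $\tau^\perp$ a *wall*. The components of $\mathcal P^\circ$ thus correspond to the chambers $\Delta_+\times\Delta_-$ cut out by the walls. The inequality $\tau^2<0$ leaves three kinds of walls.

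(a) *$x=\tau$ is a root.* Then $r_x$ is an automorphism of the homological type.

(b) *$x=\tau+\frac12(\pm a_i\pm a_j)$ is a root, and $\tau^2=-1$.* One of the vectors $x\pm\tilde cx\in L$ is a rational combination of $a_1,\dots,a_{10}$. By (4.1), conjugation must then preserve the pair of nodes $\{i,j\}$. Consider the product of the reflections defined by the orthogonal roots $\tau\pm\frac12(a_i-a_j)$. It commutes with $\tilde c$, fixes $h$, transposes $a_i$ and $a_j$, and acts on $T$ as $r_\tau$.

(c) *$x=\frac12h+\tau$, and $\tau^2=-1$.* By Lemma 4.3(3), $\tau\in T_+\otimes\mathbb Q$. The vectors $x$ and $h-x$ span a copy of $\mathbf U(2)$, which is $2$-elementary. Hence the map equal to $\mathrm{id}$ on it and $-\mathrm{id}$ on its orthogonal complement preserves $L$. Its composition with all ten reflections $r_{a_i}$ is an automorphism of the homological type acting on $T$ as $-r_\tau$.

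Thus the reflection in every wall of the hyperbolic spaces of $T_+$ and $T_-$ is induced by an automorphism. It follows that any chamber can be taken to one of the four chambers $(\pm\Delta_+)\times(\pm\Delta_-)$, where $\Delta_+\times\Delta_-$ is fixed.

The automorphism $-\tilde c$ changes the sign of the first factor only. Next, consider the automorphism given by Proposition 4.4. All walls in $T_-$ are of kind (a) or (b). So we can compose it with automorphisms acting trivially on $T_+$ to obtain one that takes $\Delta_+\times\Delta_-$ to $\Delta_+\times(-\Delta_-)$. Hence the four chambers are equivalent. ∎

### 5.3. Proof of Theorem 1.3

By Lemmas 5.2 and 5.3, spectrahedral quartics with isomorphic homological types are connected by a path of spectrahedral quartics. By Proposition 4.4, the space of spectrahedral quartics therefore has at most twenty path components. The type $(10,\rho,\sigma)$ is constant on each of them by Lemma 5.1, and it takes twenty values by Theorem 3.3. Hence each type is exactly one component. A quartic and its mirror image have the same type, so they lie in the same component. ∎
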